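# When does the skeleton determine the K-theory of a twisted higher-rank graph algebra?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which ranks, numbers of vertices and primes the K-theory of a k-graph C\*-algebra depends only on the adjacency matrices. For one vertex it is independent of the factorisation rules and the twisting cocycle, in every rank. This proves the one-vertex conjecture of Barlak, Omland and Stammeier and classifies the simple algebras in this class other than the noncommutative tori. For two vertices and rank three it depends on both, even for simple algebras. In particular Matui's HK conjecture fails for 3-graphs. After localising at a prime p, the HK conjecture holds for all k-graphs if and only if k ≤ 2p−2.

## 1. Introduction

All k-graphs in this paper are row-finite and have no sources. The *skeleton* of a k-graph $\Lambda$ is the list of matrices $M_i(v,w)=|v\Lambda^{e_i}w|$. The twisted algebra $C^*(\Lambda,c)$ depends on two further data: the factorisation rules and a $\mathbb T$-valued 2-cocycle $c$. Whitehead [W, §4.5] proved that its AF core does not depend on $c$. We ask whether its K-theory depends on anything beyond the skeleton.

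There is a natural candidate for the K-groups. The homology $H_q(\mathcal G_\Lambda)$ of the path groupoid is the Koszul homology of the commuting operators $1-M_i^t$ on $\mathbb Z\Lambda^0$ [FKPS]. Put
$$\mathsf H_j(\Lambda)=\bigoplus_{q\equiv j\ (\mathrm{mod}\ 2)}H_q(\mathcal G_\Lambda).$$
Matui's HK conjecture [Ma] predicts $K_j(C^*(\Lambda))\cong\mathsf H_j(\Lambda)$.

### Previous results

- Evans [Ev], extending work of Robertson and Steger, computed the K-theory for $k\le2$. For larger $k$ he obtained a spectral sequence whose differentials and extensions were undetermined in general.
- Barlak, Omland and Stammeier [BOS], motivated by one-vertex graphs, conjectured independence of the factorisation rules. Bruce, Kubota and Takeishi [BKT] settled their related conjecture on integral dynamics, which concerns particular arithmetic rules.
- Kumjian, Pask and Sims [KPS3] proved that exponentials of real cocycles do not change K-theory. This was extended to finitely aligned graphs in [SWW] and to homotopies of cocycles by Gillaspy [Gi].
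- Fletcher, Gillaspy and Sims [FGS] proved independence of rules and cocycle for $k=2$. They discussed the conjecture for arbitrary k-graphs and reduced the one-vertex case to a connectedness problem for Yang–Baxter equations.
- Farsi, Kumjian, Pask and Sims [FKPS] proved HK for $k\le2$, and for one-vertex graphs under a coprimality condition that makes all the groups vanish. HK holds rationally for untwisted k-graphs by [PY]. The counterexamples to HK of Scarparo [Sc] and Deeley [De] come from odometers.

### New results

We write $\mathcal O_1=C(\mathbb T)$.

**Theorem A.** *Let $\Lambda$ be a k-graph with one vertex and $n_i$ edges of colour $i$, and let $c$ be any cocycle. Then*
$$K_*(C^*(\Lambda,c))\cong K_*(\mathcal O_{n_1}\otimes\cdots\otimes\mathcal O_{n_k})\cong \mathsf H_*(\Lambda),$$
*and the first isomorphism preserves the class of the unit. If $C^*(\Lambda,c)$ is simple and $g=\gcd(n_1-1,\dots,n_k-1)\neq0$, then $C^*(\Lambda,c)\cong\mathcal O_{g+1}^{\otimes k}$.*

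**Theorem B.** *Let $n\ge2$ and $N=\begin{pmatrix}n&n\\ n&n\end{pmatrix}$. There is a 3-graph $\Lambda$ with two vertices and skeleton $(1+N,\,1+N^2,\,1+N^4)$ such that*
$$K_0(C^*(\Lambda))\cong\mathsf H_0(\Lambda)\cong\mathbb Z^4\oplus(\mathbb Z/n)^2,$$
*and the following hold.*

1. *There is a cocycle $c$ with $c^n=1$ and $K_0(C^*(\Lambda,c))\cong\mathbb Z^4$.*
2. *For $n=2$ there is a 3-graph $\Lambda'$ with the same skeleton and $K_0(C^*(\Lambda'))\cong\mathbb Z^4$.*

*All these algebras are simple and purely infinite. In (1) and (2) the differential $d_3$ of Evans' spectral sequence is nonzero. The groupoid $\mathcal G_{\Lambda'}$ is a minimal, effective counterexample to the HK conjecture.*

**Theorem C.** *For every k-graph $\Lambda$ there is a connective spectrum $Y_\Lambda$ with*
$$H_*(Y_\Lambda)\cong H_*(\mathcal G_\Lambda),\qquad KU_*(Y_\Lambda)\cong K_*(C^*(\Lambda)).$$
*Suppose that $c^n=e^{ih}$ for some $n\geq1$ and some real cocycle $h$. Then*
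$$K_*(C^*(\Lambda,c))[1/n]\cong K_*(C^*(\Lambda))[1/n].$$
*If moreover $p$ is a prime with $p\nmid n$ and $k\le 2p-2$, then $K_*(C^*(\Lambda,c))_{(p)}\cong\mathsf H_*(\Lambda)_{(p)}$.*

For finite $\Lambda$ such an $n$ always exists. Indeed $H^2(\Lambda,\mathbb T)=\operatorname{Hom}(H_2(\Lambda),\mathbb T)$, and the cubical homology group $H_2(\Lambda)$ is finitely generated [KPS1, KPS2]. Theorem B shows that the hypothesis $p\nmid n$ is needed. The bound on $k$ is also sharp.

**Theorem D.** *For every prime $p$ and every $k\ge2p-1$ there are two finite k-graphs with the same skeleton whose untwisted C\*-algebras have non-isomorphic $p$-local K-theory.*

The examples in Theorem D are not simple.

**Corollary E.**

1. *The skeleton determines $K_*(C^*(\Lambda))$ for all k-graphs with $m$ vertices if and only if $k\le2$ or $m=1$. The same condition characterises independence of the cocycle.*
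2. *The HK isomorphism holds $p$-locally for all k-graphs if and only if $k\le2p-2$.*

*Proof.* In (1), sufficiency is [Ev], [FGS] and Theorem A. For necessity, take the Cartesian product of the graphs in Theorem B with $\mathbb N^{k-3}$ and add $m-2$ disjoint copies of $\mathbb N^k$. The torsion subgroups of $K_0\oplus K_1$ then have different orders, by the computation of both K-groups in Section 4. Part (2) follows from Theorems C and D, since $\mathsf H_*$ depends only on the skeleton. ∎

**Sources of ideas.** The tensor-inverse argument in Section 3 was suggested by Dadarlat–Pennig theory [DP], although we do not use that theory. The spectrum in Section 5 is in the spirit of Li's spectra for ample groupoids [Li]. The cubes in Section 6 resemble those of Lawson, Lipshitz and Sarkar [LLS]. Deeley [De] earlier used the difference between K-theory and cohomology of finite complexes against HK.

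## 2. Preliminaries

The algebra $C^*(\Lambda,c)$ is universal for elements $s_\lambda$ such that the $s_v$ are orthogonal projections and
$$s_\lambda s_\mu=c(\lambda,\mu)s_{\lambda\mu},\qquad s_\lambda^*s_\lambda=s_{s(\lambda)},\qquad s_v=\sum_{\lambda\in v\Lambda^m}s_\lambda s_\lambda^*.$$
By the gauge-invariant uniqueness theorem [KPS2; W, §4.6], any such family with nonzero vertex projections and a compatible action of $\mathbb T^k$ generates a copy of $C^*(\Lambda,c)$.

### The AF algebra

Let $B=B(\Lambda,c)=C^*(\Lambda,c)\rtimes\mathbb T^k$ be the crossed product by the gauge action. Let $q_m$, for $m\in\mathbb Z^k$, be the minimal projections of $C^*(\mathbb T^k)$, indexed so that $q_ms_\lambda=s_\lambda q_{m+d(\lambda)}$. For fixed $m$, the elements $\theta^m_{\lambda,\mu}=s_\lambda q_ms_\mu^*$ with $s(\lambda)=s(\mu)$ are matrix units for a subalgebra
$$B_m\cong\bigoplus_{v\in\Lambda^0}\mathcal K(\ell^2(\Lambda v)).$$
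The defining relations give
$$\theta^m_{\lambda,\mu}=\sum_{\nu\in s(\lambda)\Lambda^l}c(\lambda,\nu)\overline{c(\mu,\nu)}\;\theta^{m+l}_{\lambda\nu,\mu\nu}\qquad(l\in\mathbb N^k).\tag{2.1}$$
Thus $B=\overline{\bigcup_m B_m}$ is AF, with
$$K_0(B)=D_\Lambda:=\varinjlim(\mathbb Z\Lambda^0,M_i^t).$$

The dual action is $\beta_l(\theta^m_{\lambda,\mu})=\theta^{m+l}_{\lambda,\mu}$, and $\beta_{-e_i}$ acts on $D_\Lambda$ as $M_i^t$. Takai duality gives $B\rtimes\mathbb Z^k\cong C^*(\Lambda,c)\otimes\mathcal K$, carrying $[\theta^0_{v,v}]$ to $[s_v]$. In particular $C^*(\Lambda,c)$ is nuclear and satisfies the UCT.

### The spectral sequence

For any action of $\mathbb Z^k$ on a C\*-algebra $B$, Kasparov's spectral sequence
$$H_q(\mathbb Z^k,K_j(B))\Rightarrow K_{q+j}(B\rtimes\mathbb Z^k)$$
is natural for equivariant homomorphisms [Ka; Ev]. Suppose $K_1(B)=0$, and write $H_q=H_q(\mathbb Z^k,K_0(B))$ and $K_j=K_j(B\rtimes\mathbb Z^k)$. For $k=2$ it gives
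$$0\to H_0\to K_0\to H_2\to0,\qquad K_1\cong H_1.\tag{2.2}$$
For $k=3$ there is one differential $d_3:H_3\to H_0$, and
$$0\to\operatorname{coker}d_3\to K_0\to H_2\to0,\qquad 0\to H_1\to K_1\to\ker d_3\to0.\tag{2.3}$$

Write $\operatorname{Kos}(T_1,\dots,T_k)$ for the Koszul complex of commuting operators. Each $T_i$ acts as zero on its homology. Adding to $T_i$ a multiple of another $T_j$, with coefficient a polynomial in the operators, does not change its isomorphism class. Koszul homology commutes with direct limits, so
$$H_q(\mathbb Z^k,D_\Lambda)=H_q\big(\operatorname{Kos}(1-M_1^t,\dots,1-M_k^t)\big)=H_q(\mathcal G_\Lambda).\tag{2.4}$$

### Mapping tori

For an action $\beta$ of $\mathbb Z^k$ on $B$, put
$$\mathsf M(B)=\{f\in C(\mathbb R^k,B):f(y+m)=\beta_m(f(y))\text{ for all }m\in\mathbb Z^k\}.$$
This is the section algebra of a locally trivial bundle over $\mathbb T^k$. For locally closed $U\subseteq\mathbb T^k$, let $\mathsf M_U(B)$ be the algebra of $C_0$-sections over $U$. The open cells of $\mathbb T^k$ are $U_I=(0,1)^I$ for $I\subseteq[k]=\{1,\dots,k\}$. The closure of $U_I$ is the subtorus $\mathbb T^I$.

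**Lemma 2.1.** *There is an isomorphism $K_{j+k}(\mathsf M(B))\cong K_j(B\rtimes\mathbb Z^k)$. It identifies the map induced by the top-cell inclusion $C_0((0,1)^k,B)\to\mathsf M(B)$ with the map induced by $B\to B\rtimes\mathbb Z^k$.*

*Proof.* For $k=1$ this is the standard identification of the mapping-torus sequence with the Pimsner–Voiculescu sequence [Pa; Bl, §10.4]. In general $\mathsf M(B)$ is an iterated mapping torus. Forming a mapping torus commutes with the crossed product by a commuting automorphism, so induction on $k$ applies. ∎

## 3. One vertex: proof of Theorem A

Fix a unital subring $S\subseteq\mathbb Q$. An *$S$-system* is an AF algebra $B$ with an action of $\mathbb Z^k$ and an order isomorphism $K_0(B)=S$. The action on $K_0$ is multiplication by a character $\chi_B:\mathbb Z^k\to S^\times_{>0}$.

Since $S\otimes S=S$, a tensor product of $S$-systems is an $S$-system, and the characters multiply. Let $\bar B$ be $B$ with the action $m\mapsto\beta_{-m}$. Its character is $\chi_B^{-1}$.

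**Lemma 3.1.** *If $C$ is an $S$-system with $\chi_C=1$, there is $x\in K_0(\mathsf M(C))$ whose restriction to the fibre over $0$ is $1\in S$.*

*Proof.* The algebra $C$ has a unique densely defined lower semicontinuous trace $\tau$ inducing the inclusion $S\subseteq\mathbb R$. Since $\chi_C=1$, uniqueness makes $\tau$ invariant. Composing with the canonical expectation therefore gives a densely defined trace on each $C\rtimes\mathbb Z^I$. This algebra has an approximate unit of projections, so the trace defines a homomorphism on its $K_0$-group. Hence $K_0(C)\to K_0(C\rtimes\mathbb Z^I)$ is injective.

As $K_1(C)=0$, Lemma 2.1 shows that both boundary maps vanish for
$$0\to\mathsf M_{U_I}(C)\to\mathsf M_{\mathbb T^I}(C)\to\mathsf M_{\mathbb T^I\setminus U_I}(C)\to0.\tag{3.1}$$

Now extend the class $1$ from the point $0$ over the cells of $\mathbb T^k$, in order of increasing dimension. Suppose it has been extended to a subcomplex $Y\supseteq\mathbb T^I\setminus U_I$. The obstruction to extending it over $U_I$ is its image under the boundary map $K_0(\mathsf M_Y(C))\to K_1(\mathsf M_{U_I}(C))$. By naturality this map factors through a boundary map of (3.1), so it is zero. ∎

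**Proposition 3.2.** *Let $B,B'$ be $S$-systems with $\chi_B=\chi_{B'}$. There is an isomorphism $K_*(B\rtimes\mathbb Z^k)\cong K_*(B'\rtimes\mathbb Z^k)$ that intertwines the canonical maps from $S$.*

*Proof.* Let $C$ and $x$ be as in Lemma 3.1. Pointwise tensor product gives homomorphisms $\mathsf M_U(B)\otimes\mathsf M(C)\to\mathsf M_U(B\otimes C)$. The product with $x$ therefore gives maps
$$K_*(\mathsf M_U(B))\longrightarrow K_*(\mathsf M_U(B\otimes C))\tag{3.2}$$
that commute with the six-term sequences for closed subsets.

The image of $x$ in $K_0(C([0,1]^I,C))$ is the constant class $1$, because the cube is contractible. So for $U=U_I$, the map (3.2) is a suspension of the isomorphism $S\to S\otimes S$, $a\mapsto a\otimes1$. By the five lemma and induction over cells, (3.2) is an isomorphism for $U=\mathbb T^k$. It is compatible with the top-cell maps from $S$.

Both $\bar B\otimes B'$ and $B\otimes\bar B$ have trivial character. Applying this result twice gives
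$$K_*(\mathsf M(B))\cong K_*(\mathsf M(B\otimes\bar B\otimes B'))\cong K_*(\mathsf M(B')).$$
Lemma 2.1 finishes the proof. ∎

*Proof of Theorem A.* Put $S=\mathbb Z[1/(n_1\cdots n_k)]$. By Section 2, $B(\Lambda,c)$ is an $S$-system with $[\theta^0_{v,v}]=1$ and $\chi(-e_i)=n_i$. These data do not involve the rules or the cocycle. The product of the free monoids on $n_1,\dots,n_k$ generators has the same skeleton, and its algebra is $\bigotimes_i\mathcal O_{n_i}$. Proposition 3.2 gives the first isomorphism, preserving the unit.

If $g=0$, then all $n_i=1$, and both $K_j$ and $\mathsf H_j$ are $\mathbb Z^{2^{k-1}}$. The case $k=1$ is classical. So let $g\ne0$ and $k\ge2$.

For $n_i\geq 2$ we have $KK(\mathcal O_{n_i},\mathcal O_{n_i})=\mathbb Z/(n_i-1)$. Hence $g$ annihilates $K_*(\bigotimes_i\mathcal O_{n_i})$. Order the factors so that $n_1\geq2$ and add them one at a time. At each step the Künneth sequence is an extension of free modules over $\mathbb Z$ modulo the current gcd, so it splits. This gives
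$$K_0\cong K_1\cong(\mathbb Z/g)^{2^{k-2}},$$
with the unit of order $g$. Since $\operatorname{Kos}(1-n_1,\dots,1-n_k)\cong\operatorname{Kos}(g,0,\dots,0)$, these groups are also $\mathsf H_0(\Lambda)$ and $\mathsf H_1(\Lambda)$.

Finally, $B(\Lambda,c)$ is a simple nonelementary AF algebra with one ray of traces. Szabó [Sz] proved that every action of a countable amenable group on a separable simple nuclear $\mathcal Z$-stable algebra with finitely many extremal rays of traces is equivariantly $\mathcal Z$-stable. So $C^*(\Lambda,c)$ is $\mathcal Z$-stable. It contains a proper isometry, so if it is simple then it is purely infinite [GJS]. All elements of order $g$ in $(\mathbb Z/g)^r$ lie in one orbit of the automorphism group. The Kirchberg–Phillips theorem [Ph] now gives $C^*(\Lambda,c)\cong\mathcal O_{g+1}^{\otimes k}$. ∎

## 4. Rank three: proof of Theorem B

We build a 2-graph algebra with an automorphism of order $n$ and use that automorphism to twist a third colour.

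### Step 1. A 2-graph with symmetry

Let $G=\mathbb Z/n$ and $\zeta=e^{2\pi i/n}$. Let $R=\mathbb Z[t]/(t^n-1)$ be the representation ring of $G$. Put
$$\rho=1+t+\dots+t^{n-1},\qquad P=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad Q=\begin{pmatrix}1&0\\0&0\end{pmatrix},$$
$$b=\rho P,\qquad a=b^2+(1-t)Q=2n\rho P+(1-t)Q.$$
These symmetric matrices commute because $\rho(1-t)=0$. Their entries have nonnegative coefficients. At $t=1$ they become $N$ and $N^2$.

Any range- and source-preserving bijection between the two kinds of two-coloured paths of length two defines a 2-graph [KP, §6]. We use this to construct a two-vertex 2-graph $\Delta$ in two ways.

*Case 1: any $n$.* Choose edges with labels $\phi(\delta)\in\mathbb Z/n$ so that
$$\sum_{\delta\in v\Delta^{e_1}w}t^{\phi(\delta)}=b(v,w),\qquad \sum_{\delta\in v\Delta^{e_2}w}t^{\phi(\delta)}=a(v,w).$$
Since $ab=ba$, we can choose rules preserving the total label. Then $\phi$ extends to a functor on $\Delta$. Put $\alpha(s_\delta)=\zeta^{\phi(\delta)}s_\delta$.

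*Case 2: $n=2$.* The entries of $a$ and $b$ are among $\rho$, $4\rho$ and $2+3\rho$, which are permutation characters. Let the edge sets $v\Delta^{e_i}w$ be $G$-sets with these characters. A finite $\mathbb Z/2$-set is determined by its character. Since $ab=ba$, we can therefore choose equivariant rules. We obtain an involution $\alpha$ of $\Delta$ fixing both vertices. Put $\alpha(s_\delta)=s_{\alpha(\delta)}$.

In both cases the representations of $G$ on $\ell^2(v\Delta^{e_1}w)$ and $\ell^2(v\Delta^{e_2}w)$ are $b(v,w)$ and $a(v,w)$. We treat the two cases together.

### Step 2. The 3-graphs

Let $\Omega$ be the product of three free monoids, the $i$-th on two generators $x_i,y_i$ of colour $i$. Define a homomorphism $f:\Omega\to\mathbb N^2$ by
$$f(x_i)=0,\qquad f(y_1)=e_1,\qquad f(y_2)=e_2,\qquad f(y_3)=4e_1.$$
Put
$$\Lambda=\{(\omega,\delta)\in\Omega\times\Delta:f(\omega)=d(\delta)\},\qquad d(\omega,\delta)=d(\omega).$$
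A factorisation of $\omega$ determines a unique matching factorisation of $\delta$. So $\Lambda$ is a 3-graph, and its skeleton is $(1+N,1+N^2,1+N^4)$. It inherits $\phi$ or $\alpha$ from the second coordinate. In either case we get an automorphism $\alpha$ of $C^*(\Lambda)$.

Write $|\lambda|$ for the third coordinate of $d(\lambda)$.

- In Case 1, put $c(\lambda,\mu)=\zeta^{|\lambda|\phi(\mu)}$ and $W=C^*(\Lambda,c)$. The function $c$ is multiplicative in each variable, so it is a cocycle.
- In Case 2, let $\Lambda'$ be the set $\Lambda$ with composition $\lambda*\mu=\lambda\,\alpha^{|\lambda|}(\mu)$. This is associative and has unique factorisations. So $\Lambda'$ is a 3-graph with the same skeleton. Put $W=C^*(\Lambda')$.

Let $u$ implement $\alpha$ in $C^*(\Lambda)\rtimes_\alpha\mathbb Z$. In both cases the elements $s_\lambda u^{|\lambda|}$ satisfy the defining relations of $W$. By gauge-invariant uniqueness they generate a copy of $W$.

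Let $\Gamma\subseteq\Lambda$ be the 2-graph of the first two colours, and let $A=C^*(\Gamma)\subseteq C^*(\Lambda)$.

### Step 3. Removing the third colour

**Lemma 4.1.** *The algebra $C^*(\Lambda)$ is KK-equivalent to $A\otimes C(\mathbb T)$, and $W$ is KK-equivalent to $A\rtimes_\alpha\mathbb Z$.*

*Proof.* By gauge-invariant uniqueness, $s_{(\omega,\delta)}\mapsto s_\omega\otimes s_\delta$ embeds $C^*(\Lambda)$ in $\mathcal O_2^{\otimes3}\otimes C^*(\Delta)$. We omit tensor signs. Put
$$Z_j=\sum_{\delta\in\Delta^{je_1}}s_\delta A.$$
The factorisation property and the identity
$$s_\varepsilon^*s_\delta=\sum_{\varepsilon\delta'=\delta\varepsilon',\ d(\delta')=d(\delta)}s_{\delta'}s_{\varepsilon'}^*$$
show that $AZ_j\subseteq Z_j$. Also $Z_j^*Z_j\subseteq A$. Thus $Z_j$ is a finitely generated projective correspondence over $A$, and multiplication gives $Z_1^{\otimes j}\cong Z_j$.

The isometries $s_{x_3},s_{y_3}$ have orthogonal ranges and commute with $A$ and $C^*(\Delta)$. Hence
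$$X:=\sum_{\lambda\in\Lambda^{e_3}}s_\lambda A=s_{x_3}A+s_{y_3}Z_4\cong A\oplus Z_4.$$
So $[X]=1+z^4$ in $KK(A,A)$, where $z=[Z_1]$.

The class $z$ is represented by the homomorphism
$$h\longmapsto(s_\delta^*hs_{\delta'})_{\delta,\delta'\in\Delta^{e_1}}$$
from $A$ to matrices over $A$. This homomorphism commutes with the gauge action of $\mathbb T^2$ on $A$. It sends $s_v$ to $\bigoplus_{\delta\in v\Delta^{e_1}}s_{s(\delta)}$. It therefore induces $N=M_1-1$ on $D_\Gamma$, and hence zero on $H_*(\mathbb Z^2,D_\Gamma)$.

By naturality of (2.2), $z^2$ acts as zero on $K_*(A)$. Under the UCT, the product of two classes acting as zero on K-theory is zero [RS, §7]. Therefore $z^4=0$ and $[X]=1$.

The algebra $C^*(\Lambda)$ is generated by $A$ and $X$, and $W$ is generated by $A$ and $Xu$. Both representations are covariant, since $\sum_{\lambda\in\Lambda^{e_3}}s_\lambda s_\lambda^*=1$. Gauge-invariant uniqueness for Cuntz–Pimsner algebras [Kat] gives $C^*(\Lambda)\cong\mathcal O_X$ and $W\cong\mathcal O_{Xu}$.

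By Pimsner's theorem [Pi, §4], the Toeplitz extension identifies $\mathcal O_X$ in the category $KK$ with the cone of $1-[X]$. Its KK-equivalence class thus depends only on $[X]$, and likewise for $Xu$. Now $[X]=[A]$ and $[Xu]=[X\otimes_AAu]=[Au]$. The Cuntz–Pimsner algebras of $A$ and $Au$ are $A\otimes C(\mathbb T)$ and $A\rtimes_\alpha\mathbb Z$. ∎

### Step 4. The K-groups

We have $\ker N\cong\mathbb Z$ and $\operatorname{coker}N\cong\mathbb Z\oplus\mathbb Z/n$. Since $\operatorname{Kos}(N,N^2,N^4)\cong\operatorname{Kos}(N,0,0)$, the groups $H_q(\mathcal G_\Lambda)$ for $q=0,1,2,3$ are
$$\mathbb Z\oplus\mathbb Z/n,\qquad\mathbb Z^3\oplus(\mathbb Z/n)^2,\qquad\mathbb Z^3\oplus\mathbb Z/n,\qquad\mathbb Z.\tag{4.1}$$
Similarly, (2.2) gives $K_0(A)\cong K_1(A)\cong\mathbb Z^2\oplus\mathbb Z/n$. By Lemma 4.1,
$$K_j(C^*(\Lambda))\cong\mathbb Z^4\oplus(\mathbb Z/n)^2\cong\mathsf H_j(\Lambda)\qquad(j=0,1).$$

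For $W$ we use the $R$-modules $K_j^G(A)=K_j(A\rtimes G)$, on which $t$ acts by the dual automorphism.

**Lemma 4.2.** *We have $K_1^G(A)\cong R^2$ as $R$-modules. The group $K_0^G(A)$ is finitely generated and torsion-free, and its $t$-fixed subgroup has rank two.*

*Proof.* The action of $G$ commutes with the gauge action. So $A\rtimes G$ is Morita equivalent to $(B(\Gamma)\rtimes G)\rtimes\mathbb Z^2$, compatibly with the dual automorphism.

On the summand $\mathcal K(\ell^2(\Gamma v))$ of $B_m$, the group $G$ acts through its representation on $\ell^2(\Gamma v)$. Hence $K_1^G(B_m)=0$, and $K_0^G(B_m)=R^2$ with basis $[\theta^m_{v,v}]$. By (2.1), the image of $\theta^m_{v,v}$ in $B_{m+e_i}$ is the projection onto $\bigoplus_w\ell^2(v\Gamma^{e_i}w)$. The connecting maps are therefore $1+b$ and $1+a$.

As in (2.4), it follows that (2.2) holds for $K_*^G(A)$, $R$-linearly, with $H_q$ the homology of
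$$\operatorname{Kos}(b,a)\cong\operatorname{Kos}\big(\rho P,\,(1-t)Q\big)\quad\text{on }R^2.$$
In $R$, the annihilator of $\rho$ is $(1-t)R$, and the annihilator of $1-t$ is $R\rho=\mathbb Z\rho$.

The group $H_2$ is a subgroup of $R^2$, so it is torsion-free. Next,
$$H_0\cong(\mathbb Z\oplus R)/\mathbb Z(n,\rho),$$
which is torsion-free because $\rho$ is a primitive vector in $R$. So $K_0^G(A)$ is torsion-free. Rationally, its $t$-fixed part is obtained by setting $t=1$ in the complex. This gives $\operatorname{Kos}(N,0)$, whose $H_0$ and $H_2$ each have rank one.

A 1-cycle is a pair $(\xi,\eta)\in R^2\oplus R^2$ with $\rho P\xi+(1-t)Q\eta=0$. Reading the second coordinate first, this says
$$\xi_1+\xi_2\in(1-t)R,\qquad \eta_1\in\mathbb Z\rho.$$
The boundaries are the pairs
$$\big(((1-t)w_1,\,0),\ -\rho(w_1+w_2)(1,1)\big),\qquad w_1,w_2\in R.$$
The $R$-linear map $(\xi,\eta)\mapsto(\xi_2,\eta_2-\eta_1)$ takes the cycles onto $R^2$. Its kernel is exactly the set of boundaries. Thus $H_1\cong R^2$. ∎

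Since $\alpha^n=1$, the algebra $A\rtimes_\alpha\mathbb Z$ is the mapping torus of the dual automorphism of $A\rtimes G$ [Bl, §10.3]. This gives an exact sequence
$$0\to\operatorname{coker}\big(1-t\mid K_1^G(A)\big)\to K_0(A\rtimes_\alpha\mathbb Z)\to\ker\big(1-t\mid K_0^G(A)\big)\to0.$$
By Lemma 4.2 both outer groups are $\mathbb Z^2$. Hence $K_0(W)\cong\mathbb Z^4$.

Now apply (2.3) and (4.1) to $W$. The group $\operatorname{coker}d_3$ must be torsion-free of rank one. So $d_3$ maps $H_3=\mathbb Z$ onto the torsion subgroup $\mathbb Z/n$ of $H_0$, and is nonzero. The second sequence in (2.3) then gives $K_1(W)\cong\mathbb Z^4\oplus(\mathbb Z/n)^2$.

### Step 5. Simplicity

Every 3-graph with our skeleton is finite and strongly connected. If such a graph is not aperiodic, there are $m\ne l$ and a bijection $\Lambda^m\to\Lambda^l$ [HLRS, §5]. But
$$|\Lambda^m|=2\,(1+2n)^{m_1}\,(1+(2n)^2)^{m_2}\,(1+(2n)^4)^{m_3}.$$
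The three bases are pairwise coprime: they are odd, and each is congruent to $2$ modulo the earlier ones. So $|\Lambda^m|$ determines $m$, and the graph is aperiodic.

Its groupoid is therefore minimal and effective, and all its twisted algebras are simple [KPS2, Corollary 8.2]. Each of our algebras contains the proper isometry $\sum_vs_{(x_1,v)}$. They are purely infinite by the dichotomy for finite cofinal aperiodic k-graphs [PSS]. This proves Theorem B. ∎

## 5. Large primes: proof of Theorem C

We work in the ∞-category of spectra. Write $\mathbf k(\mathcal F)$ for the connective K-theory spectrum of a permutative groupoid $\mathcal F$. We use four standard facts.

**(S1)** There is a functor $\mathbf K$ from separable C\*-algebras to $KU$-modules with $\pi_*\mathbf K=K_*$. It is homotopy invariant and takes extensions to fibre sequences [LN; BEL].

**(S2)** For an action of $\mathbb Z^k$ on $B$, the homotopy orbits satisfy $\pi_*(\mathbf K(B)_{h\mathbb Z^k})\cong K_*(B\rtimes\mathbb Z^k)$. Indeed, by (S1) the functor $\mathbf K$ takes a mapping torus to a homotopy equaliser. Iterating gives
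$$\mathbf K(\mathsf M(B))\simeq\mathbf K(B)^{h\mathbb Z^k}\simeq\Sigma^{-k}\mathbf K(B)_{h\mathbb Z^k},$$
and Lemma 2.1 applies.

**(S3)** Let $\mathcal P(B)$ be the groupoid, without topology, of projections and partial isometries in matrices over $B$, under block sum. There is a natural map $\mathbf k(\mathcal P(B))\to\mathbf K(B)$ sending a projection to its class. For unital $B$ it comes from the comparison map from algebraic to topological K-theory [Ro]. In general, apply this to the unitisation and note that the composite to $\mathcal P(\mathbb C)$ factors through the contractible groupoid $\mathcal P(0)$.

**(S4)** The functor $\mathbf k$ preserves filtered colimits. For a finite group $\mu$, it takes the groupoid of finite free $\mu$-sets to $\Sigma^\infty B\mu_+$. This is the Barratt–Priddy–Quillen theorem [Se].

### Reduction to roots of unity

The path $ce^{-ith/n}$, $0\le t\le1$, is a homotopy of cocycles. Homotopic cocycles give isomorphic K-theory [Gi]. So we may assume that $c$ takes values in the group $\mu_n$ of $n$-th roots of unity.

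### The spectrum

Let $B=B(\Lambda,c)$. Define a permutative subgroupoid $\mathcal F_m^c\subseteq\mathcal P(B_m)$ using the matrix units $E_{ij}\otimes\theta^m_{\lambda,\mu}$.

- Its objects are the finite sums of distinct diagonal matrix units.
- Its morphisms are the partial isometries between these objects having at most one nonzero entry in each row and column, with all nonzero entries in $\mu_n$.

This groupoid is equivalent to that of finite free $\mu_n$-sets over $\Lambda^0$. By (S4),
$$\mathbf k(\mathcal F^c_m)\simeq\bigvee_{\Lambda^0}\Sigma^\infty (B\mu_n)_+.$$

For fixed $d(\nu)=l$, the map $(\lambda,\nu)\mapsto\lambda\nu$ is injective. So (2.1) gives $\mathcal F_m^c\subseteq\mathcal F_{m+l}^c$. The union $\mathcal F^c$ is invariant under $\beta$.

Let $\mathcal F$ be the same construction for $c=1$ and $n=1$. By (2.1), replacing each nonzero entry by $1$ defines an equivariant permutative functor $\mathcal F^c\to\mathcal F$. Together with (S1) and (S3), this gives $\mathbb Z^k$-equivariant maps of $KU$-modules
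$$KU\wedge\mathbf k(\mathcal F)\longleftarrow KU\wedge\mathbf k(\mathcal F^c)\longrightarrow\mathbf K(B).\tag{5.1}$$

Both maps become equivalences after inverting $n$. It suffices to check this at level $m$, where they are
$$\bigvee_{\Lambda^0}KU\longleftarrow\bigvee_{\Lambda^0}KU\wedge(B\mu_n)_+\longrightarrow\mathbf K(B_m).$$
The inclusion of a point into $B\mu_n$ is a stable equivalence after inverting $n$. After composing with these inclusions, each map sends the free generators to a basis of the target over $KU_*$. This proves the claim.

Put
$$Y_\Lambda=\mathbf k(\mathcal F)_{h\mathbb Z^k}.$$
Homotopy orbits commute with smashing with $KU$ and with inverting $n$. So (5.1) and (S2) give
$$K_*(C^*(\Lambda,c))[1/n]\cong KU_*(Y_\Lambda)[1/n].\tag{5.2}$$
The case $c=1$, $n=1$ gives $K_*(C^*(\Lambda))\cong KU_*(Y_\Lambda)$. Combining the two compares the twisted and untwisted groups.

The spectrum $\mathbf k(\mathcal F)$ is a filtered colimit of wedges of 0-spheres. Its homology is $D_\Lambda$, concentrated in degree zero. Hence
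$$H_q(Y_\Lambda)=H_q(\mathbb Z^k,D_\Lambda)=H_q(\mathcal G_\Lambda).$$
These groups vanish unless $0\le q\le k$. The top group $H_k$ is free abelian, since by (2.4) it is a subgroup of $\mathbb Z\Lambda^0$.

### Localising at $p$

By Adams' splitting [Ad],
$$KU_{(p)}\simeq\bigvee_{j=0}^{p-2}\Sigma^{2j}L,$$
where $\pi_qL$ is $\mathbb Z_{(p)}$ if $2p-2$ divides $q$, and is zero otherwise.

Suppose $k\le2p-2$. Every possible differential in the Atiyah–Hirzebruch spectral sequence for $L_*(Y_\Lambda)$ has length at least $2p-1>k$, so it vanishes. The only possible extension occurs when $k=2p-2$, with subgroup $(H_0)_{(p)}$ and quotient $(H_k)_{(p)}$. It splits because $H_k$ is free. Therefore
$$L_j(Y_\Lambda)\cong\bigoplus_{q\equiv j\ (\mathrm{mod}\ 2p-2)}H_q(\mathcal G_\Lambda)_{(p)}.$$
Summing over the Adams summands and using (5.2) completes the proof. ∎

## 6. Sharpness: proof of Theorem D

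We associate a k-graph to a finite covering of a $(k-1)$-dimensional complex. The skeleton will see only the degree of the covering. The K-theory will see its flat vector bundle. Throughout this section, $K_{\rm tot}=K_0\oplus K_1$.

### Step 1. The graph of a covering

Let $X$ be a finite simplicial complex whose maximal simplices all have dimension $k-1$. Suppose its vertices are coloured by $[k]$, with distinct colours on each simplex. Let $V_I$ be the set of simplices with colour set $I$. In particular $V_\emptyset=\{o\}$, where $o$ is the empty simplex. Let $X_I$ be the subcomplex using only colours in $I$.

Let $\pi:\tilde X\to X$ be a covering of finite constant degree. Let $F$ be the flat bundle with fibres $\ell^2(\pi^{-1}(x))$.

Define a category $\Xi$ whose objects are the simplices.

- For nonempty $\sigma\subseteq\tau$ there is one morphism with range $\sigma$ and source $\tau$.
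- The morphisms with range $o$ and source $\tau\ne o$ are the lifts of $\tau$ to $\tilde X$. The only other morphism is the identity of $o$.
- Composing a lift $\tilde\sigma$ with $\sigma\subseteq\tau$ gives the lift of $\tau$ containing $\tilde\sigma$.

Let $\Xi(I,I')$ be the set of morphisms with range in $V_I$ and source in $V_{I'}$. For $I\subseteq I'\subseteq I''$, every element of $\Xi(I,I'')$ factors uniquely through $V_{I'}$. Every $\sigma\in V_I$ is the range of some element of $\Xi(I,I')$.

Let $E$ be the 1-graph with vertices $0$ and $1$, a loop at each, and one edge with range $0$ and source $1$. Identify the vertices of the product k-graph $E^k$ with subsets of $[k]$. Define
$$\Lambda_\pi=\{(g,\omega):\omega\in E^k,\ g\in\Xi(r(\omega),s(\omega))\},\qquad d(g,\omega)=d(\omega).$$
By the preceding paragraph, this is a finite k-graph with no sources. Its skeleton depends only on the coloured complex $X$ and the degree of $\pi$.

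**Proposition 6.1.** *We have*
$$K_{\rm tot}(C^*(\Lambda_\pi))\cong G_0\oplus\bigoplus_{\emptyset\ne I\subseteq[k]}K^0(X_I)/\mathbb Z[F|_{X_I}],$$
*where $G_0$ is a finitely generated group depending only on the coloured complex $X$ and the degree of $\pi$.*

Steps 2 and 3 prove this.

### Step 2. A full corner

Let $t_g$ act on $\ell^2(\{h\in\Xi:s(h)\in V_{[k]}\})$ by left composition. For $\sigma\in V_I$ and $I\subseteq I'$, unique factorisation gives
$$t_g^*t_g=t_{s(g)}\neq0,\qquad t_\sigma=\sum_{g\in\sigma\Xi(I,I')}t_gt_g^*.$$
By gauge-invariant uniqueness, $s_{(g,\omega)}\mapsto t_g\otimes s_\omega$ is a faithful representation of $C^*(\Lambda_\pi)$.

Put $A_I=\operatorname{span}\{t_gt_h^*:g,h\in\Xi(\emptyset,I)\}$. These finite-dimensional algebras increase with $I$. We have $A_\emptyset=\mathbb C$ and
$$A_I=\bigoplus_{\sigma\in V_I}\operatorname{End}(F_\sigma)\qquad(I\neq\emptyset),$$
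where $F_\sigma$ has the lifts of $\sigma$ as a basis. The inclusions are given by parallel transport.

Let $\mathcal T$ be the Toeplitz algebra. The corner of $C^*(E)$ at the vertex $0$ is
$$C=\mathcal T\otimes1+\mathcal K\otimes C(\mathbb T).$$
Here the loop at $0$ generates $\mathcal T$. The ideal $J=\mathcal K\otimes C(\mathbb T)$ is spanned by those $s_\omega s_{\omega'}^*$ in the corner whose paths have source $1$.

The projection $s_o$ is full in $C^*(\Lambda_\pi)$, because every vertex is the source of a path with range $o$. Sorting the spanning elements of its corner by their source, and using that $A_I$ increases with $I$, we find
$$s_oC^*(\Lambda_\pi)s_o=\sum_{I\subseteq[k]}A_I\otimes\bigotimes_{i\in I}J\otimes\bigotimes_{i\notin I}C.\tag{6.1}$$
The tensor factors are kept in their original positions. The next step shows that this sum is closed.

### Step 3. Replacing the corner by cones

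A *pair* $(J_i,C_i)$ is a separable nuclear C\*-algebra $C_i$ with an ideal $J_i$. Given $k$ pairs, put
$$T_I=A_I\otimes\bigotimes_{i\in I}J_i\otimes\bigotimes_{i\notin I}C_i,\qquad\mathcal C=\sum_IT_I.$$
We have $T_IT_{I'}\subseteq T_{I\cup I'}$. So adding the $T_I$ in order of decreasing $|I|$ gives a chain of ideals. Each is closed, being the sum of a C\*-subalgebra and a closed ideal.

The quotient at the step $I$ is
$$A_I\otimes\bigotimes_{i\in I}J_i\otimes\bigotimes_{i\notin I}C_i/J_i.$$
To see this, apply the quotient maps $C_i\to C_i/J_i$ for $i\notin I$. They kill all earlier terms, and their kernel on $T_I$ lies in $\sum_{i\notin I}T_{I\cup\{i\}}$.

The filtration is natural in the pairs. We obtain three rules for changing one pair.

- (a) A split extension of pairs gives a split extension of the algebras $\mathcal C$, since it is exact on each filtration quotient.
- (b) A map of pairs that is a KK-equivalence on both the ideal and the algebra induces an isomorphism on $K_*(\mathcal C)$, by the five lemma.
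- (c) Tensoring a pair with an algebra tensors $\mathcal C$ with that algebra.

Put $\mathsf S=C_0(0,\infty)$ and $\mathsf L=C_0[0,\infty)$. Evaluation at $1\in\mathbb T$ is a split surjection $(J,C)\to(\mathcal K,\mathcal T)$ with kernel $(\mathsf S\otimes\mathcal K,\mathsf S\otimes\mathcal K)$. Sending the shift to $1$ is a split surjection $(\mathcal K,\mathcal T)\to(0,\mathbb C)$ with kernel $(\mathcal K,\mathcal T_0)$. The algebra $\mathcal T_0$ is KK-contractible, so (b) applies to both inclusions
$$(\mathsf S\otimes\mathcal K,\ \mathsf S\otimes\mathcal T_0)\longrightarrow(\mathsf S\otimes\mathcal K,\ \mathsf L\otimes\mathcal T_0)\longleftarrow(\mathsf S\otimes\mathcal K,\ \mathsf L\otimes\mathcal K).$$

Suspension and stabilisation do not change $K_{\rm tot}$. So in computing $K_{\rm tot}$, each pair $(J,C)$ in (6.1) contributes three summands, given by the pairs $(\mathsf S,\mathsf L)$, $(\mathbb C,\mathbb C)$ and $(0,\mathbb C)$. Use the first for $i\in I$, the second for $i\in I'$, and the third elsewhere. This gives
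$$K_{\rm tot}(C^*(\Lambda_\pi))\cong\bigoplus_{I\cap I'=\emptyset}K_{\rm tot}(\mathcal C_{I,I'}),$$
where, by a partition of unity argument,
$$\mathcal C_{I,I'}=\{f\in C_0([0,\infty)^I,A_{[k]}):f(y)\in A_{I'\cup\operatorname{supp}y}\text{ for all }y\}.$$
All these K-groups are finitely generated, by the filtration.

*The case $I'\ne\emptyset$.* Number the lifts of each simplex in $V_{I'}$. A simplex whose colour set contains $I'$ has a unique face in $V_{I'}$, so its lifts inherit a numbering. These numberings are compatible with inclusions. They identify the family $(A_{I''})_{I''\supseteq I'}$ with that of the trivial covering. Hence $\mathcal C_{I,I'}$ depends on $\pi$ only through its degree.

*The case $I'=\emptyset$.* If $I=\emptyset$ the algebra is $\mathbb C$. Otherwise, the colouring maps $X_I$ to the simplex $\{y\in[0,\infty)^I:\sum y_i=1\}$, with fibre $V_{\operatorname{supp}y}$ over $y$. Continuous functions on this simplex with $f(y)\in A_{\operatorname{supp}y}$ are exactly the sections of $\operatorname{End}F$ over $X_I$.

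In radial coordinates, $\mathcal C_{I,\emptyset}$ is therefore the mapping cone of the unital inclusion $\mathbb C\to\Gamma(X_I,\operatorname{End}F)$. On K-theory this inclusion is the injective map $\mathbb Z\to K^0(X_I)$ sending $1$ to $[F|_{X_I}]$. Thus
$$K_{\rm tot}(\mathcal C_{I,\emptyset})\cong K^1(X_I)\oplus K^0(X_I)/\mathbb Z[F|_{X_I}].$$
This proves Proposition 6.1. ∎

### Step 4. Lens spaces

Let $k=2p-1$. Let $X$ be the standard $(2p-2)$-skeleton of the lens space $S^{2p-1}/(\mathbb Z/p)$. It is a compact polyhedron whose top cell is dense. So in any triangulation all maximal simplices have dimension $2p-2$. Pass to the barycentric subdivision and colour each barycentre by the dimension of its simplex. This uses $k$ colours.

Let $\ell$ be the canonical flat line bundle and put $x=[\ell]-1$. The ring $K^0$ of the lens space is $\mathbb Z[x]/((1+x)^p-1,\,x^p)$ [At, §2.7]. Restriction to $X$ is an isomorphism on $K^0$, because the one omitted cell has odd dimension and $\tilde K^0(X)$ is finite. Modulo $x^p$, the first relation is $px$ times a unit. Hence
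$$K^0(X)=\mathbb Z[x]/(px,\,x^p)\cong\mathbb Z\oplus(\mathbb Z/p)^{p-1}.$$

Let $\pi_0$ be the trivial $p$-fold covering of $X$, and let $\pi_1$ be the covering induced from the sphere. Their bundles have classes
$$[F_0]=p,\qquad[F_1]=\sum_{j=0}^{p-1}(1+x)^j=p+x^{p-1}.$$

The class $x$ has skeletal filtration at least $2$. So $x^{p-1}$ restricts to zero on every subcomplex of dimension less than $2p-2$, and in particular on $X_I$ for $I\ne[k]$. All summands in Proposition 6.1 therefore agree for the two coverings, except the one for $I=[k]$. For that summand,
$$K^0(X)/\mathbb Z[F_0]\cong(\mathbb Z/p)^p,\qquad K^0(X)/\mathbb Z[F_1]\cong\mathbb Z/p^2\oplus(\mathbb Z/p)^{p-2}.$$

Finitely generated $\mathbb Z_{(p)}$-modules satisfy cancellation. So $C^*(\Lambda_{\pi_0})$ and $C^*(\Lambda_{\pi_1})$ have non-isomorphic $p$-local K-theory, although the graphs have the same skeleton. For larger $k$, take Cartesian products with copies of $\mathbb N$. Each copy replaces $K_{\rm tot}$ by two copies of itself. This proves Theorem D. ∎
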